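\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\one}{\mathbf{1}}

\title{Revelation among Rivals:\\ \large How to Elicit Novel Actions from Any Number of Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A decision maker chooses among projects that only experts can reveal. There are $n$ experts with independent types, there are no transfers, and each expert may care in any way about her rivals' projects. I show that any distribution over projects that is feasible without incentive constraints can be reproduced with probability $1/4$ by a rule under which full revelation is an equilibrium, whatever the externalities. If each expert may observe $k$ rivals, the probability is $1/(2\min\{n,k+2\})$. These constants are exact: such rules cannot guarantee a larger share of the first best. One past observation per expert can replace the prior, at the cost of a factor of eight. When experts observe no rivals, the loss vanishes under thick competition, and the guarantee remains independent of $n$ if each project needs the knowledge of a bounded number of experts.

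\bigskip
\noindent\textsc{Keywords}: Project Choice, Iterated Revelation, Externalities, Robust Mechanism Design\\
\textsc{JEL Classification}: D62, D82, D83, D86
\end{abstract}

\section{Introduction}

A regulator, a board or a government (he) usually learns of its options from several interested parties. Each of these experts (she) knows of some projects and can keep quiet about any of them. She has two reasons to do so. A project she reveals may be chosen over another of her own that she likes better. It may also be chosen over a \emph{rival's} project that she likes better. The second motive is familiar in merger control, where a firm often gains more from its competitors' merger than from its own (Stigler, 1950).

Piermont (2023) studies the first motive. With one expert, he shows that the implementable rules are those under which her payoff rises with what she reveals. He also shows that a simple protocol, which never refers to an unrevealed project, delivers full revelation and efficiency. Work on delegation to several agents obtains guarantees by assuming that an agent receives nothing unless her own proposal wins (Hajiaghayi, Rezaei and Shin, 2023), which removes the second motive. This paper asks how much the decision maker can obtain when both motives are present.

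Efficiency is lost as soon as there are two experts. The obvious remedy for the second motive is to consult a single expert, drawn at random, but this can waste all but $1/n$ of the available value. One might therefore expect the problem to become hopeless as experts are added.

The main result is that, in the worst case, any number of experts is no harder than two. Take any target rule, however badly it violates incentives. Theorem \ref{thm:main} constructs a rule that enacts each project with exactly one quarter of its target probability, and under which full revelation is an equilibrium for every specification of the externalities. No restriction is placed on which projects an expert holds together, or on which she can reveal separately. If each expert may also know the types of $k$ rivals, the fraction is
\[
\frac{1}{2\min\{n,\,k+2\}}.
\]
Theorem \ref{thm:sharp} shows that this is the largest share of the first best that such rules can guarantee, for every $n$ and $k$. The worst-case cost of rivalry is thus set by how much the experts know about one another.

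Three further results show how far this conclusion extends. A decision maker with no statistical information can guarantee only $1/(2n)$, but one past observation per expert restores a guarantee that is independent of $n$ (Theorem \ref{thm:sample}). For $k=0$, the fraction tends to one when no expert is ever likely to win (Theorem \ref{thm:thick}). If instead a project can require the combined knowledge of $s$ experts, the best fraction decays exponentially in $s$ and is again bounded below independently of $n$ (Theorem \ref{thm:teams}).

\[ \ast\ast\ast \]

An example completes this section. Section \ref{sec:model} sets out the model and the protocol, and Section \ref{sec:main} contains the main results. Section \ref{sec:prior} removes the prior. Section \ref{sec:ext} treats thick competition and joint projects. Section \ref{sec:lit} discusses the limits of the analysis and earlier work. Proofs are collected in the appendix.

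\subsection{Example and Illustration of Results}\label{sec:ex}

Each of $n$ firms independently knows of one merger with probability $q\le 1/n$. At most one merger can be approved. A merger is worth $1$ to the regulator, $1$ to the firm that proposes it, and $4$ to every other firm.

Start with $n=2$ and $q=1/2$. An efficient rule approves some merger whenever one is available. When both are available, one of the firms wins with probability at least $1/2$. That firm earns at most $\frac12\cdot1+\frac12\cdot\frac52=\frac74$ by revealing, and $\frac12\cdot 4=2$ by staying silent. No efficient rule is incentive compatible.

For general $n$, listening to one random firm is incentive compatible, but it yields $q$ against a first best of $1-(1-q)^n$. Consider instead the following rule. Put the firms in a queue, in the order $1,\dots,n$.
\begin{itemize}
\item If $j$ is the first firm in the queue to reveal, approve its merger with probability $\frac12\big(1-(j-1)q\big)$.
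\item If $j$ is the second, approve its merger with probability $\frac12(1-q)$.
\item Reject all later proposals.
\end{itemize}
Suppose firm $j$ reveals, and fix $i<j$. If $i$ reveals, then $j$ can win only when the other $j-2$ firms ahead of it are silent, so it wins with probability $\frac12(1-q)^{j-1}$. If $i$ is silent, $j$ wins with probability
\[
(1-q)^{j-2}\,\frac{1-(j-1)q}{2}+(j-2)q(1-q)^{j-3}\,\frac{1-q}{2}=\frac12(1-q)^{j-1}.
\]
The two numbers agree. By revealing, $i$ sometimes pushes $j$ from second place to third, which hurts $j$. It sometimes pushes $j$ from first place to second, which helps $j$. The effects cancel, so no firm can affect a rival's chances and each is willing to reveal. The regulator obtains exactly half of the first best.

A second factor of two appears when firms hold several mergers. Suppose a firm usually knows only of $a$, and occasionally also knows of $b$, which is excellent for the regulator and worthless to the firm. To learn of $b$, the regulator must approve $a$ as often as he would have done had $b$ stayed hidden. If he approves each merger with probability $\alpha$, a firm that knows both uses up probability $2\alpha$. If two such firms are present and neither may affect the other, then $4\alpha\le1$. Theorem \ref{thm:main} shows that no configuration of experts is worse than this one.

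\section{Model}\label{sec:model}

The experts are $N=\{1,\dots,n\}$. An \emph{environment} consists of the following.
\begin{itemize}
\item Each expert $i$ has a finite set $A_i$ of potential projects. Projects carry the name of their proposer, so these sets are disjoint. Their union is $A$.
\item Each expert $i$ has a family $\Rev_i$ of subsets of $A_i$, her \emph{revelation types}, with $\varnothing\in\Rev_i$. Her type has a full-support distribution $\pi_i$.
\item Project $a$ is worth $v(a)$ to the decision maker and $u(a)$ to its proposer. A status quo is worth $0$ to everyone. All players maximize expected utility.
\end{itemize}
As in Piermont (2023), type $r_i$ can reveal any $r_i'\in\Rev_i$ with $r_i'\subseteq r_i$, and concealment cannot be detected. Since $\Rev_i$ is arbitrary, revealing one project may force the revelation of others.

\begin{assumption}[Independence]
The types $r=(r_1,\dots,r_n)$ are independent across experts.
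\end{assumption}

\begin{assumption}[Viability]
$u\ge0$ and $v\ge0$.
\end{assumption}

\noindent Some condition of the second kind is unavoidable: a lone expert never lets the decision maker enact her only project if it harms her. Projects that violate it can be treated as copies of the status quo.

When a project $a\in A_j$ is enacted, each expert $i\ne j$ receives an \emph{externality} $e_i(a,r_j)\in\R$. It can have any sign and any size. It may depend on what else the winner knows, as a firm's profit may depend on the capabilities of a newly merged competitor.

Write $v^*(r_i)=\max_{a\in r_i}v(a)$, with $v^*(\varnothing)=0$. The \emph{first best} is $\FB=\E\max_i v^*(r_i)$.

\subsection{Selection Rules}

A \emph{selection rule} $f$ assigns to each profile $r$ a vector $f(r)\in\R_+^A$ that is supported on $\bigcup_i r_i$ and has total mass $|f(r)|\le1$. Its entries are the probabilities of enacting each project, and the remaining probability goes to the status quo. Let $f_j$ be the restriction of $f$ to $A_j$, and let $\bar f_j(r_j)=\E[f_j\mid r_j]$. If her rivals reveal fully, expert $i$'s payoff from revealing $r_i$ is
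\[
U_i(r)=u\cdot f_i(r)+\sum_{j\ne i}e_i(\cdot,r_j)\cdot f_j(r).
\]

\begin{definition}
A selection rule is \textbf{$k$-monotone} for the externalities $e$ if, for every $i$, every $K\subseteq N\setminus\{i\}$ with $|K|\le k$, and every $r_K$, the payoff $\E[U_i\mid r_i,r_K]$ is nondecreasing in $r_i$ with respect to inclusion. It is \textbf{$k$-robust} if it is $k$-monotone for every $e$.
\end{definition}

Thus $k$-monotonicity says that full revelation is an equilibrium whenever each expert observes at most $k$ rivals. The case $k=0$ is Bayesian incentive compatibility, and $k=n-1$ is ex-post incentive compatibility. Throughout, set
\[
m=\min\{n,\,k+2\}.
\]

\begin{proposition}\label{prop:char}
A selection rule $f$ is $k$-robust if and only if, for every $j$,
\begin{align}
&\E[f_j\mid r_j,r_T]=\bar f_j(r_j)\quad\text{whenever } j\notin T \text{ and } |T|\le m-1, \tag{\textsc{i}}\label{eq:I}\\
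&u\cdot\bar f_j(r_j)\ \text{is nondecreasing in } r_j. \tag{\textsc{m}}\label{eq:M}
\end{align}
\end{proposition}

Condition \eqref{eq:M} is the single-expert incentive constraint. Condition \eqref{eq:I} \emph{insulates} each expert from every group of $m-1$ rivals. It is hard to satisfy because only one project can be enacted, so a new proposal naturally crowds out the others.

\subsection{The Queue Protocol}

In Piermont's iterated revelation protocol, the expert reveals projects in rounds. After each new revelation the decision maker adds an item to a shortlist, and at the end the expert chooses from that list. The \emph{queue protocol} runs one such negotiation per expert and then settles the competing claims by lottery.

\begin{description}
\item[\normalfont\textsc{announcement.}] The decision maker posts nondecreasing functions $F_1,\dots,F_n\ge0$ on $[0,1]$ with $\sum_iF_i(t)\le t$.

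\item[\normalfont\textsc{negotiation.}] He runs the iterated revelation protocol privately with each expert. The shortlisted items are \emph{tickets}. A ticket consists of a lottery over the status quo and the projects she has revealed so far, together with a distribution of \emph{positions} in $[0,1]$ that has no atom below $1$.

\item[\normalfont\textsc{queue.}] Positions $y_1,\dots,y_n$ are drawn independently from the chosen tickets, and expert $j$'s lottery is run with probability $p_j$. If $y_j=1$, then $p_j=0$. If $y_j=t<1$, let $S=\{i:y_i<t\}$ and $S'=N\setminus(S\cup\{j\})$. Then
\begin{equation}\tag{\textsc{q}}\label{eq:Q}
p_j=\frac{1-t}{m\prod_{i\in S'}\big(1-F_i(t)\big)}\ \sum_{\substack{D\subseteq S'\\ |D|\le m-1-|S|}}(-1)^{|D|}\prod_{i\in D}F_i(t).
\end{equation}
\end{description}

The sum in \eqref{eq:Q} is empty when $|S|\ge m$, so only the first $m$ experts in the queue can win. Lemma \ref{lem:queue} shows that each of them receives a probability between $0$ and $1/m$. The announcement and the queue involve only numbers, and a ticket mentions only projects that have already been revealed.

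\section{Attainable Outcomes}\label{sec:main}

Say that $f$ \emph{replicates} $g$ \emph{at rate} $\alpha$ if $\E f=\alpha\,\E g$, so that each project is enacted $\alpha$ times as often under $f$ as under $g$.

\begin{theorem}\label{thm:main}
In every environment, every selection rule is replicated at rate $1/(2m)$ by a $k$-robust selection rule. The latter is the outcome of the queue protocol under a suitable strategy of the decision maker and an equilibrium among the experts. In particular, some $k$-robust rule gives the decision maker $\FB/(2m)$.
\end{theorem}

The target need not satisfy any incentive constraint. It could apply a consumer welfare standard, a total welfare standard, or any other criterion to the full set of projects.

The construction has three steps. First, each expert's allocation is ironed. Probability of her favored projects is moved from types that know little to types that know more, until concealment stops paying, while the overall frequency of each project is left unchanged. Second, types that now need more probability are given earlier positions in the queue. Third, formula \eqref{eq:Q} gives position $t$ a winning probability of exactly $(1-t)/m$, conditional on any $m-1$ rivals. The steps fit together without loss. Ironing multiplies probabilities by factors that are no more dispersed than a uniform variable on $[0,2]$, and this is exactly the dispersion that the queue can supply.

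\begin{theorem}\label{thm:sharp}
Fix $n\ge1$, $k\ge0$ and $\varepsilon>0$.
\begin{enumerate}
\item In some environment with $\FB>0$, every $k$-robust rule gives the decision maker at most $\big(\frac1{2m}+\varepsilon\big)\FB$.
\item In some environment with $\FB>0$, every rule that is $k$-monotone for the single specification $e\equiv1$ gives him at most $\big(\frac{1}{2\min\{n,k+1\}}+\varepsilon\big)\FB$.
\end{enumerate}
\end{theorem}

By part (1), Theorem \ref{thm:main} is exact. The guarantee is $1/2$ with one expert, $1/4$ with two or more who observe no rivals, and $1/(2n)$ with $n$ experts who observe everything.

Part (2) shows that little of this loss comes from ignorance of the externalities. There, all payoffs are known and depend only on the enacted project. Even so, the guarantee lies between $1/(2k+4)$ and $1/(2k+2)$ when $n\ge k+2$, and it is exactly $1/(2n)$ otherwise.

\section{Revelation without a Prior}\label{sec:prior}

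A decision maker who cannot describe the unrevealed projects may have no prior over them. With one expert this costs nothing in the worst case. For a nonempty type $r_j$, let $b$ maximize $v$ and let $a$ maximize $u$ on $r_j$. Let the lottery $\ell(r_j)$ put probability $\frac12$ on $b$ and a further $\frac12\big(1-u(b)/u(a)\big)$ on $a$. The second term is omitted if $u(a)=0$, and $\ell(\varnothing)=0$. Then
\begin{equation}\label{eq:half}
u\cdot\ell(r_j)=\tfrac12\max_{a'\in r_j}u(a'),\qquad v\cdot\ell(r_j)\ge\tfrac12v^*(r_j),
\end{equation}
so $\ell$ is monotone and secures half of the first best. With many experts, the absence of a prior is costly.

\begin{corollary}\label{cor:free}
Consider rules that do not depend on the prior and are $0$-monotone under every prior. The largest share of the first best that they can guarantee is $1/(2n)$, whether or not the externalities are known.
\end{corollary}

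Very little information is needed to escape this bound. A \emph{precedent} for expert $j$ is the number $v^*(\tilde r_j)$, where $\tilde r_j$ is an independent draw from $\pi_j$. It records how good her best project was on one earlier occasion. Suppose that the decision maker privately observes one precedent per expert.

\begin{theorem}\label{thm:sample}
There is a procedure that uses only $m$, the revealed projects with their payoffs $(u,v)$, and the $n$ precedents, and that has the following property. In every environment, the selection rule it induces, averaged over the precedents, is $k$-robust and gives the decision maker at least $\FB/(16m)$.
\end{theorem}

The decision maker need not know the type spaces, the prior or the externalities. Incentive compatibility is nevertheless exact. The procedure does not estimate any distribution; it relies on the symmetry between an expert's current draw and her precedent.

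\section{Thick Competition and Joint Projects}\label{sec:ext}

In this section experts observe no rivals. The environments in Theorem \ref{thm:sharp} are thin, in that an expert with a good project is almost surely the only one. At the opposite extreme the loss disappears.

\begin{theorem}\label{thm:thick}
For every $\varepsilon\in(0,1)$ there is a $\delta>0$, independent of $n$ and of the environment, with the following property. If $|\bar g_j(r_j)|\le\delta$ for all $j$ and $r_j$, then $g$ is replicated at rate $1-\varepsilon$ by a $0$-robust rule.
\end{theorem}

For example, if $n\ge L\ge1/\delta$, the target can choose uniformly among the $L$ experts with the best projects. The decision maker then obtains $1-\varepsilon$ times the expected average of the $L$ largest values $v^*(r_i)$.

Some projects, finally, come into view only when several experts pool what they know. To allow for this, interpret $r_i$ as a set of ideas. Give each project $a$ a nonempty \emph{team} $T(a)\subseteq N$ of at most $s$ experts, and let $a$ be available when $r_{T(a)}$ lies in a given upward-closed set of profiles. Each team member $i$ receives a known payoff $u_i(a)\ge0$, and each outsider $i$ receives an arbitrary $e_i(a,r_{T(a)})$. Selection rules choose among available projects, and $\FB$ is the expected value of the best available project. Monotonicity and robustness are defined as before.

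\begin{theorem}\label{thm:teams}
Suppose that teams have at most $s$ members.
\begin{enumerate}
\item For every $n$, every selection rule is replicated at rate $3^{-s}/60000$ by a $0$-robust rule.
\item In some environment with known externalities and $\FB>0$, no $0$-monotone rule gives the decision maker more than $2(0.77)^s\,\FB$.
\end{enumerate}
\end{theorem}

The constants here are not optimized. The result shows that complementarity has an exponential worst-case cost, which does not grow with the number of experts.

\section{Discussion and Related Literature}\label{sec:lit}

Several limits of the results should be noted. Unlike Piermont's ordinal analysis, mine uses lotteries and hence cardinal payoffs. As in his implementation theorem, the decision maker is assumed to follow his strategy, and full revelation need not be the only equilibrium. The upper bounds concern selection rules. For $k=0$ this is the usual revelation principle. For $k\ge1$ it excludes mechanisms that question experts about their rivals and whose outcomes vary with who observes whom, in the spirit of Bergemann and Morris (2005). Finally, part (1) of Theorem \ref{thm:sharp} uses externalities that depend on the winner's type. If externalities are known, or depend only on the project, the results place the Bayesian guarantee between $1/4$ and $1/2$. I do not know its exact value in those cases.

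The model of revelation types and the shortlist protocol are due to Piermont (2023). Project choice under commitment was studied by Armstrong and Vickers (2010), and applied to mergers by Nocke and Whinston (2013). Guo and Shmaya (2023) randomize among proposals to hold down the agent's payoff while keeping disclosure safe, and the lottery $\ell$ is a simple instance of that idea. Gan and Li (2026) characterize the optimal rule for one agent with nested choice sets.

Kleinberg and Kleinberg (2018) introduced the comparison with the first best, and obtained $1/2$ for one agent whose projects are independent draws. Hajiaghayi, Rezaei and Shin (2023) extend this bound to several agents, and Bechtel and Dughmi (2025) study how competition improves it. These guarantees rely on agents who gain nothing from a rival's success. De Clippel and Eliaz (2015) study two parties who do value each other's options. They show that Pareto improvements are withheld, as in Section \ref{sec:ex}, and they rank compromise rules. I know of no earlier guarantee that allows arbitrary externalities and is independent of the number of experts.

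Jehiel and Moldovanu (2006) survey externalities in mechanisms with money. Condition \eqref{eq:I} is related to the insurance property of Bierbrauer and Netzer (2016) and the auction of Bartling and Netzer (2016), where transfers make one agent's payoff independent of another's report. Here the same effect must be achieved through the allocation alone. Paes Leme, Schneider and Zhang (2023) study nonbossiness, a different form of protection against agents who care about others' outcomes.

Several of the tools are borrowed. Lemma \ref{lem:iron} starts from isotonic regression, the form that Myerson's (1981) ironing takes on a partial order. The separation argument in Lemma \ref{lem:pos} is familiar from Border (1991). The queue is a contention resolution scheme in the sense of Chekuri, Vondr\'ak and Zenklusen (2014), and Fu et al.\ (2022) also use a scheme that accepts only the first or second arrival. Truncated inclusion--exclusion and parity constraints are standard sources of limited independence. Gupta et al.\ (2024) study contention resolution when the \emph{inputs} have limited independence, whereas I impose it on the law of the rivals \emph{conditional on the winner}. The comparison of a draw with a single sample follows Azar, Kleinberg and Weinberg (2014). The splitting of a sum into large and small terms in Lemma \ref{lem:repair} is classical; see Johnson and Schechtman (1989).

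\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Suppose \eqref{eq:I} holds, and fix $i$ and $K$ with $|K|\le k$. The sets $K$ and $(K\cup\{i\})\setminus\{j\}$ have at most $m-1$ elements. Hence $\E[U_i\mid r_i,r_K]$ equals $u\cdot\bar f_i(r_i)$ plus terms that do not depend on $r_i$, and \eqref{eq:M} gives $k$-robustness.

Conversely, let $f$ be $k$-robust. Taking $e=0$ and $K=\varnothing$ gives \eqref{eq:M}. Now fix $j\notin T$ with $|T|\le m-1$, fix $i\in T$, and let $K=T\setminus\{i\}$, so that $|K|\le k$. Let $e_i$ vanish except at one pair $(a,r_j)$, and send its value there to $+\infty$ and then to $-\infty$. It follows that the $a$-entry of $\E[f_j\mid r_j,r_T]$ is both nondecreasing and nonincreasing in $r_i$. It therefore equals its value at $r_i=\varnothing$. Since $i\in T$ was arbitrary, the entry does not depend on $r_T$, which is \eqref{eq:I}.
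\end{proof}

Theorem \ref{thm:main} rests on three lemmas. In the first, $\Rev$ and $\pi$ are the type space and prior of a single expert. A matrix $C$ acts on functions of her type by $(Cx)(r)=\sum_{r'}C(r,r')x(r')$.

\begin{lemma}[Ironing]\label{lem:iron}
For every $G:\Rev\to\R_+$ there is a nonnegative matrix $C$ such that:
\begin{enumerate}
\item[(a)] $C(r,r')=0$ unless $r'\subseteq r$, every row sum is at most $2$, and $\E[Cx]=\E x$ for all $x$;
\item[(b)] $CG$ is nondecreasing;
\item[(c)] $\E(Cx-c)^+\le(1-c/2)^2\,\E x$ for all $x:\Rev\to[0,1]$ and $c\in[0,2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the unique minimizer of $\frac12\E(V-G)^2$ over nondecreasing functions. Then $V\ge0$, since $V^+$ is also nondecreasing and is no farther from $G$. The constraints are linear, so there are multipliers $\lambda(r',r)\ge0$ for $r'\subsetneq r$, vanishing unless $V(r')=V(r)$, such that
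\[
\pi(r)\big(V(r)-G(r)\big)=\sum_{r'}\lambda(r',r)-\sum_{r''}\lambda(r,r'').
\]
Regard $\lambda$ as a flow, and choose it with the smallest possible sum. Then no type has both inflow and outflow. Otherwise some flow along $r'\to r\to r''$ could be sent directly from $r'$ to $r''$, reducing the sum.

Call a type with positive outflow a \emph{donor}. If $\lambda(r',r)>0$, then $G(r')>V(r')=V(r)>G(r)\ge0$. So each donor $r'$ has $\phi(r')=V(r')/G(r')\in(0,1)$. Set
\[
C(r',r')=\phi(r'),\qquad C(r,r')=\frac{\lambda(r',r)}{\pi(r)G(r')}\qquad\text{for donors $r'$ and } r\supsetneq r'.
\]
Set $C(r,r)=1$ if $r$ is not a donor, and let all other entries be zero. The flow equation gives $CG=V$ and $\sum_r\pi(r)C(r,r')=\pi(r')$. This proves (b), and all of (a) except the bound on row sums.

For each pair with $\lambda(r',r)>0$, write $\phi=\phi(r')$ and $\mu=\lambda(r',r)/\big((1-\phi)V(r)\big)$. Assign to this pair a mass $\phi\mu$ of the donor $r'$ and a mass $(1-\phi)\mu$ of the recipient $r$. By the flow equation, the masses assigned from a donor $r'$ sum to $\pi(r')$. Those assigned from a recipient $r$ sum to $\pi(r)\big(1-G(r)/V(r)\big)\le\pi(r)$. Moreover,
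\[
C(r,r')=\phi\cdot\frac{(1-\phi)\mu}{\pi(r)}.
\]
So row sums are at most $2$. For a recipient, $(Cx)(r)$ is an average of the numbers $x(r)+\phi x(r')$, with weights $(1-\phi)\mu/\pi(r)$, and of $x(r)$, with the remaining weight.

Let $\psi(z)=(z-c)^+$ and $\kappa=(1-c/2)^2$. Apply Jensen's inequality to each recipient, and then sum over the pairs and the unassigned mass. This reduces (c) to two inequalities for $x,x'\in[0,1]$:
\[
\psi(x)\le\kappa x,\qquad (1-\phi)\psi(x+\phi x')+\phi\,\psi(\phi x')\le\kappa\big((1-\phi)x+\phi x'\big).
\]
The first holds by convexity, because $\psi(0)=0$ and $\psi(1)=(1-c)^+\le\kappa$. In the second, the left side is convex and the right side is linear, so it suffices to check $x,x'\in\{0,1\}$. If either is zero, the inequality follows from the first one. Let $x=x'=1$. If $c\le\phi$, the left side equals $1-c\le\kappa$. If $c>\phi$, it equals $(1-\phi)(1+\phi-c)^+$, which is at most $\kappa$ by the inequality of arithmetic and geometric means.
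\end{proof}

\begin{lemma}[Positions]\label{lem:pos}
Let $z_j:\Rev_j\to\R_+$ satisfy $\sum_j\E(z_j-c)^+\le(1-c/2)^2$ for all $c\in[0,2]$. Then each type $r_j$ can be given a distribution of positions $y_j\in[0,1]$, with no atom below $1$, such that
\[
\sum_j\P(y_j<t)\le t\quad\text{for all }t\in[0,1],\qquad\text{and}\qquad \zeta_j(r_j):=\E[2(1-y_j)\mid r_j]\ge z_j(r_j).
\]
\end{lemma}

\begin{proof}
Index the pairs $(j,r_j)$ by $\theta$, with weights $\pi_\theta=\pi_j(r_j)$. Given an ordering of the pairs, lay consecutive intervals $I_\theta$ of length $\pi_\theta$ along $[0,\infty)$, starting at $0$. Let $\theta$'s position be the minimum of $1$ and a uniform point of $I_\theta$. This assignment satisfies the first inequality, and
\[
\pi_\theta\zeta_\theta=\int_{I_\theta}2(1-t)^+\,dt.
\]
Averaging the distributions of several such assignments preserves the first inequality and averages the vectors $\zeta$.

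Suppose no such average dominates $z$. By separation, there is a vector $w\ge0$ with $\sum_\theta\pi_\theta w_\theta z_\theta>\sum_\theta\pi_\theta w_\theta\zeta_\theta$ for every ordering. Order the pairs by decreasing $w$. For an initial segment $D$ of total weight $\tau$, take $c=2(1-\tau)^+$ to obtain
\[
\sum_{\theta\in D}\pi_\theta z_\theta\le c\tau+(1-c/2)^2=\int_0^\tau2(1-t)^+\,dt=\sum_{\theta\in D}\pi_\theta\zeta_\theta.
\]
Since $w$ is a nonnegative combination of indicators of initial segments, this is a contradiction.
\end{proof}

\begin{lemma}[Queue]\label{lem:queue}
Let $y_1,\dots,y_n\in[0,1]$ be independent with no atoms below $1$, and suppose that $F_i(t)=\P(y_i<t)$ satisfies $\sum_iF_i(t)\le t$. Then the numbers in \eqref{eq:Q} almost surely satisfy $p_j\ge0$, $\sum_jp_j\le1$, and
\[
\E[p_j\mid y_j,y_T]=\frac{1-y_j}{m}\qquad\text{whenever } j\notin T\text{ and }|T|\le m-1.
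\]
\end{lemma}

\begin{proof}
Fix $j$ and $y_j=t<1$. Write $q_i=F_i(t)$ and $q^D=\prod_{i\in D}q_i$. Let $\sigma_l$ be the sum of $q^D$ over the $l$-element subsets of $S'$. Then $\sigma_0=1$ and $(l+1)\sigma_{l+1}\le\sigma_1\sigma_l\le\sigma_l$. The sum in \eqref{eq:Q} is a partial sum of $\sigma_0-\sigma_1+\sigma_2-\cdots$, so it lies in $[0,1]$. Also $\prod_{i\in S'}(1-q_i)\ge1-t$. Hence $0\le p_j\le1/m$. Positions below $1$ are almost surely distinct, and $p_j=0$ when $|S|\ge m$, so $\sum_jp_j\le1$.

Given $y_j=t$, the random set $S\subseteq N\setminus\{j\}$ has law $P(S)=q^S\prod_{i\in S'}(1-q_i)$. By \eqref{eq:Q},
\[
P(S)\,p_j=\frac{1-t}{m}\,\nu(S),\qquad\text{where}\qquad\nu(S)=\sum_{\substack{S\subseteq D\subseteq N\setminus\{j\}\\|D|\le m-1}}(-1)^{|D\setminus S|}q^D.
\]
For any $Q\subseteq N\setminus\{j\}$ with $|Q|\le m-1$,
\[
\sum_{S\supseteq Q}\nu(S)=\sum_{\substack{D\supseteq Q\\|D|\le m-1}}q^D\sum_{Q\subseteq S\subseteq D}(-1)^{|D\setminus S|}=q^Q=\sum_{S\supseteq Q}P(S).
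\]
By inclusion--exclusion over subsets of $T$, the measures $\nu$ and $P$ give the same mass to each event $\{S\cap T=S_0\}$. Summing $P(S)p_j$ over such an event and dividing by its probability gives $(1-t)/m$. This proves the claim, because $p_j$ depends on $y_T$ only through $S\cap T$. When $y_j=1$, both sides are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be the target, and put $x_j=|\bar g_j|$. Then $x_j\le1$ and $\sum_j\E x_j\le1$. Apply Lemma \ref{lem:iron} to $G=u\cdot\bar g_j$ to obtain $C_j$, and let $h_j=C_j\bar g_j$. Then $h_j(r_j)$ is supported on $r_j$, $\E h_j=\E g_j$, and $u\cdot h_j$ is nondecreasing. By part (c), the masses $z_j=|h_j|=C_jx_j$ satisfy the hypothesis of Lemma \ref{lem:pos}.

Give type $r_j$ the ticket with the position distribution from Lemma \ref{lem:pos} and the lottery $h_j(r_j)/\zeta_j(r_j)$, reading $0/0$ as $0$. This lottery has mass at most one. Post $F_i(t)=\P(y_i<t)$. By Lemma \ref{lem:queue} and full support,
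\[
f_j(r)=\E[p_j\mid r]\,\frac{h_j(r_j)}{\zeta_j(r_j)}
\]
defines a selection rule. Let $j\notin T$ and $|T|\le m-1$. The positions outside $T\cup\{j\}$ are independent of the types and positions inside it, so Lemma \ref{lem:queue} gives $\E[p_j\mid r_j,r_T]=\zeta_j(r_j)/(2m)$. Therefore
\[
\E[f_j\mid r_j,r_T]=\frac{h_j(r_j)}{2m}.
\]
By Proposition \ref{prop:char}, $f$ is $k$-robust, and $\E f=\E g/(2m)$. Taking $g$ to be a first-best rule gives the payoff $\FB/(2m)$.

In the protocol, let the decision maker shortlist the ticket of $r_j'$ whenever expert $j$ has revealed $r_j'$, beginning with $\varnothing$. Type $r_j$ can then obtain exactly the tickets of the types $r_j'\subseteq r_j$, and she learns nothing about her rivals from the negotiation. By $k$-robustness, it is an equilibrium for every expert to reveal everything and take the last ticket. The outcome is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
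Let $d=m$ in part (1) and $d=\min\{n,k+1\}$ in part (2). Experts $i>d$ have only the type $\varnothing$. For small $\delta>0$, each expert $i\le d$ has types $\varnothing$, $\{a_i\}$ and $\{a_i,b_i\}$, with probabilities $1-\delta-\delta^2$, $\delta$ and $\delta^2$. Payoffs are
\[
v(a_i)=1,\qquad v(b_i)=1/\delta,\qquad u(a_i)=\delta,\qquad u(b_i)=0.
\]
Constants in $O(\cdot)$ depend only on $d$. Since $\E v^*(r_i)=2\delta$, profiles with two or more nonempty types contribute $O(\delta^2)$ to the value of any rule, and $\FB=2d\delta-O(\delta^2)$.

Fix $f$, and consider profiles in which all of $i$'s rivals have type $\varnothing$. Let $\alpha_i$ be the probability of $a_i$ when $r_i=\{a_i\}$, and let $\beta_i$ be the probability of $b_i$ when $r_i=\{a_i,b_i\}$. The value of $f$ is at most $\delta\sum_i(\alpha_i+\beta_i)+O(\delta^2)$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
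\sum_{i\le d}(\alpha_i+\beta_i)\le1+O(\delta).
\end{equation}

(1) Since $d=m$, condition \eqref{eq:I} says that $f_i$ depends on $r_i$ alone. By \eqref{eq:M}, type $\{a_i,b_i\}$ receives $a_i$ with probability at least $\alpha_i$. Feasibility at the profile where all $d$ experts hold both projects gives \eqref{eq:goal}.

(2) Since $d-1\le k$, each $U_i$ with $i\le d$ is nondecreasing in $r_i$ at every profile of rivals. For $S\subseteq\{1,\dots,d\}$, let $r^S$ be the profile in which the members of $S$ hold both projects and the others hold none. Put $M(S)=|f(r^S)|$.

At $r^{\{i\}}$, the constraint against hiding $b_i$ gives $M(\{i\})\ge\alpha_i+\beta_i$. At $r^S$, the constraint against $i\in S$ hiding everything gives
\[
\delta+M(S)-|f_i(r^S)|\ge M(S\setminus\{i\}).
\]
Summing over $i\in S$,
\[
(|S|-1)M(S)\ge\sum_{i\in S}M(S\setminus\{i\})-|S|\delta.
\]
By induction on $|S|\ge 1$, we obtain $M(S)\ge\sum_{i\in S}M(\{i\})-O(\delta)$. Taking $S=\{1,\dots,d\}$ and using $M(S)\le1$ gives \eqref{eq:goal}.
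\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
By \eqref{eq:half}, the rule $f_j(r)=\ell(r_j)/n$ is $0$-robust under every prior and yields at least $\FB/(2n)$. Conversely, suppose a fixed rule is $0$-monotone under every full-support product prior. Letting the priors approach point masses shows that $U_i$ is nondecreasing in $r_i$ at every $r_{-i}$. The rule is therefore $(n-1)$-monotone, and Theorem \ref{thm:sharp}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
Append an independent uniform tie-breaker to each of the $2n$ numbers $v^*(r_i)$ and $v^*(\tilde r_i)$. Call the resulting scores $X_i$ and $\tilde X_i$, and compare them lexicographically.

\emph{The procedure.} Fix $j$. For $i\ne j$, let $\xi_i=\one\{X_i>X_j\}$ and $\tilde\xi_i=\one\{\tilde X_i>X_j\}$, and draw an independent mark $\eta_i\sim\mathrm{Bernoulli}(1/4)$. Call $i$ a \emph{head} if $(\xi_i,\tilde\xi_i,\eta_i)=(1,0,1)$ and a \emph{tail} if $(\xi_i,\tilde\xi_i)=(0,1)$. Heads and tails are called \emph{coins}. List the coins in order of index and cut the list into blocks of $m$, ignoring any remainder. Define
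\[
w_j=4^{-\sum_{i\ne j}\tilde\xi_i}\prod_{\text{blocks}}\Big(2\cdot\one\{\text{the block has an odd number of tails}\}\Big).
\]
Run the lottery $\ell(r_j)$ with probability $p_j=\E_\eta[w_j]/(8m)$, where the expectation is over the marks only.

\emph{Feasibility.} Let $b$ be the number of blocks, $d$ the number of rivals with $\xi_i=\tilde\xi_i=1$, and $M$ the number with $\xi_i=\eta_i=1$. If $w_j>0$, every block contains a tail, so $w_j\le2^{-b}4^{-d}$. Also $M$ is at most the number of coins plus $d$, so $\lfloor M/m\rfloor\le b+d$. Hence $w_j\le2^{-\lfloor M/m\rfloor}$.

Given the scores, $M$ is binomial with parameters $\rho_j=\sum_{i\ne j}\xi_i$ and $1/4$. The numbers $\rho_j$ are distinct across $j$. For each $l\ge0$ we have $\sum_{\rho\ge0}\P(\mathrm{Bin}(\rho,\frac14)=l)=4$, since this is the expected time a running count of successes spends at $l$. Thus
\[
\sum_j\E_\eta[w_j]\le4\sum_{l\ge0}2^{-\lfloor l/m\rfloor}=8m,
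\]
and $\sum_jp_j\le1$.

\emph{Incentives.} Condition on $X_j=t$, and let $q_i(t)=\P(X_i>t)$. The variables $\xi_i$, $\tilde\xi_i$, $\eta_i$ are then all independent, and $\xi_i$ and $\tilde\xi_i$ have mean $q_i=q_i(t)$. Take $T\not\ni j$ with $|T|\le m-1$, and condition also on the triples of the experts in $T$.

For $i\notin T\cup\{j\}$, reweight the law of $i$'s triple by $4^{-\tilde\xi_i}$. The normalizing constant is $1-\frac34q_i$, and heads and tails each receive weight $q_i(1-q_i)/4$. So under the reweighted law, given the set of coins, the coins outside $T$ are independent and fair. Every block contains such a coin, and hence the product over blocks has mean one. The conditional mean of $w_j$ under the original law is therefore
\[
\prod_{i\in T}4^{-\tilde\xi_i}\prod_{i\notin T\cup\{j\}}\big(1-\tfrac34q_i\big).
\]
The precedents are independent of the current types. Averaging over them gives
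\[
\E[p_j\mid r_j,r_T]=\frac1{8m}\,\E\Big[\prod_{i\ne j}\big(1-\tfrac34q_i(X_j)\big)\Bigm|r_j\Big].
\]
This does not depend on $r_T$, so \eqref{eq:I} holds. It is nondecreasing in $v^*(r_j)$, so \eqref{eq:half} gives \eqref{eq:M}.

\emph{Value.} The last product is at least $\prod_{i\ne j}(1-q_i(X_j))$, the conditional probability that $j$ has the highest score. By \eqref{eq:half}, the decision maker receives at least $\frac12\cdot\frac1{8m}\FB$.
\end{proof}

The last two theorems use the following lemma. It says that an event which is unlikely given any one coordinate can be avoided without disturbing any marginal distribution.

\begin{lemma}[Avoidance]\label{lem:repair}
Let $X_1,\dots,X_l$ be independent and finitely valued, let $0<\beta\le10^{-4}$, and put $\gamma=50\sqrt\beta$. Let $B$ be an event determined by these variables, with $\P(B)\le\beta$ and $\P(B\mid X_i)\le\beta$ for all $i$. Then some $w(X_1,\dots,X_l)\in[0,1]$ vanishes on $B$ and satisfies $\E w=\E[w\mid X_i]=1-\gamma$ for all $i$.
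\end{lemma}

\begin{proof}
The case $l=0$ is trivial, so let $l\ge1$. If no such $w$ exists, separation gives an additive function $H=\sum_iH_i(X_i)$ with $\E[H^+\one_{B^c}]<(1-\gamma)\E H$. I show that every additive $H$ satisfies
\begin{equation}\label{eq:UI}
\E[|H|\one_B]\le\gamma\,\E|H|.
\end{equation}
Since $\gamma\le\frac12$, this yields the contradiction
\[
\E[H^+\one_{B^c}]\ge(1-\gamma)\E H^+-\gamma\E H^-\ge(1-\gamma)\E H.
\]

Write $H=c+\sum_iY_i$, where $Y_i$ is a function of $X_i$ with mean zero. Let $Q=(\sum_iY_i^2)^{1/2}$. If $Q=0$ almost surely, \eqref{eq:UI} is immediate, so rescale to make $\E Q=1$. Khinchin's inequality states that $\E|\sum_i\epsilon_ia_i|\ge(\sum_ia_i^2)^{1/2}/\sqrt2$ for real $a_i$ and independent fair signs $\epsilon_i$ (Szarek, 1976). With symmetrization it gives $\E|\sum_iY_i|\ge\frac12\E|\sum_i\epsilon_iY_i|\ge1/(2\sqrt2)$. Since $|c|\le\E|H|$, we have $\E|\sum_iY_i|\le2\E|H|$, and hence $\E|H|\ge1/6$.

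Split $Y_i=Y_i'+Y_i''$, where $Y_i''=Y_i\one\{|Y_i|>2\}$. By Markov's inequality, $\P(Q\le2)\ge\frac12$. The events ``$i$ is the only index with $|Y_i|>2$'' are disjoint, so independence gives
\[
1=\E Q\ge\sum_i\E|Y_i''|\cdot\P\big(|Y_h|\le2\text{ for all }h\ne i\big)\ge\tfrac12\sum_i\E|Y_i''|.
\]
Next, $\exp(-x)\le1-x/2$ on $[0,1]$, so
\[
\exp(-2)\le\tfrac12\exp(-1)\le\E\exp(-Q^2/4)\le\prod_i\E\exp\big(-(Y_i')^2/4\big)\le\exp\Big(-\tfrac18\sum_i\E(Y_i')^2\Big).
\]
Thus $\sum_i\E|Y_i''|\le2$ and $\sum_i\E(Y_i')^2\le16$.

By Cauchy--Schwarz, $\E\big[\one_B|\sum_i(Y_i'-\E Y_i')|\big]\le4\sqrt\beta$. Conditioning term by term on $X_i$ gives $\E\big[\one_B|\sum_i(Y_i''-\E Y_i'')|\big]\le4\beta$. Since $\E Y_i'+\E Y_i''=0$,
\[
\E[|H|\one_B]\le\beta|c|+8\sqrt\beta\le49\sqrt\beta\,\E|H|,
\]
which proves \eqref{eq:UI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
Define $h_j$ and $z_j=|h_j|$ as in the proof of Theorem \ref{thm:main}. By Lemma \ref{lem:iron}(a), $z_j\le2\delta$ and $\sum_j\E z_j\le1$. Hence any sum of distinct $z_j$ has mean at most $1$ and variance at most $2\delta$. Let
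\[
B_j=\Big\{\sum_{i\ne j}z_i>1+\delta^{1/3}+2\delta\Big\}.
\]
By Chebyshev's inequality, $B_j$ has probability at most $\beta=2\delta^{1/3}$, both unconditionally and given any one type. For small $\delta$, Lemma \ref{lem:repair} gives $w_j(r_{-j})\in[0,1]$ that vanishes on $B_j$ and has $\E w_j=\E[w_j\mid r_i]=1-50\sqrt\beta$ for all $i\ne j$. Set
\[
f_j(r)=\frac{w_j(r_{-j})\,h_j(r_j)}{1+\delta^{1/3}+4\delta}.
\]
If any $w_j$ is positive, then $\sum_iz_i\le1+\delta^{1/3}+4\delta$, so $f$ is a selection rule. It is $0$-robust by Proposition \ref{prop:char}. It replicates $g$ at rate $(1-50\sqrt\beta)/(1+\delta^{1/3}+4\delta)$, which tends to one as $\delta\to0$. Scaling $f$ down gives exactly the rate $1-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:teams}]
(1) Let $g_T$ be the restriction of the target to projects with team $T$, and let $\bar g_T(r_T)=\E[g_T\mid r_T]$. For each $i$, apply Lemma \ref{lem:iron} to
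\[
G_i(r_i)=\sum_{T\ni i}\E[u_i\cdot g_T\mid r_i]
\]
to obtain $C_i$. Let $C_S$ denote the operator that applies $C_i$ to coordinate $i$ for every $i\in S$. Put $h_T=C_T\bar g_T$. Since availability is upward closed, $h_T(r_T)$ is supported on available projects.

Each $C_i$ preserves expectations in its own coordinate, so
\[
\E[h_T\mid r_S]=C_S\,\E[g_T\mid r_S]\qquad\text{for }S\subseteq T.
\]
Taking $S=\varnothing$ gives $\E h_T=\E g_T$. Taking $S=\{i\}$ shows that $\sum_{T\ni i}\E[u_i\cdot h_T\mid r_i]=C_iG_i$, which is nondecreasing. For general $S$, feasibility of $g$ and the bound on row sums give $\sum_{T\supseteq S}\E[\,|h_T|\mid r_S]\le2^{|S|}$.

Let $Z(r)=\sum_T|h_T(r_T)|$. For $Q\subseteq N$, grouping teams by $S=T\cap Q$ gives
\[
\E[Z\mid r_Q]\le\sum_{S\subseteq Q}2^{|S|}=3^{|Q|}.
\]
Put $L=10^4\cdot3^{s+1}$. For every team $T$ and every $i$, Markov's inequality gives $\P(Z>L\mid r_T,r_i)\le10^{-4}$. Fix $T$ and $r_T$, and apply Lemma \ref{lem:repair} to the remaining types. This yields $w_T(r)\in[0,1]$ that vanishes when $Z>L$ and satisfies $\E[w_T\mid r_T]=\E[w_T\mid r_T,r_i]=\frac12$.

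Set $f_T=w_Th_T/L$. This is a selection rule, and it replicates $g$ at rate $1/(2L)=3^{-s}/60000$. Expert $i$'s interim payoff from teams that contain her is $C_iG_i/(2L)$, which is nondecreasing. Her interim payoff from any other team $T$ is $\E[e_i(\cdot,r_T)\cdot h_T]/(2L)$, which is constant. So $f$ is $0$-robust.

(2) Let $n=2s$. Each expert has one idea ($x_i=1$) or none ($x_i=0$), with equal probability. Every set of $s$ experts has one project, available when all its members have an idea. It is worth $1$ to the decision maker, $0$ to the members, and $1$ to each outsider. With $X=\sum_ix_i$, we have $\FB=\P(X\ge s)\ge\frac12$.

If $f$ is $0$-monotone, then $\E[(2x_i-1)U_i]\ge0$ for each $i$. Whenever the project of team $T$ is available, $\sum_{i\notin T}(2x_i-1)=2X-3s$. Summing over $i$ therefore gives $\E\big[|f|\,(X-3s/2)\big]\ge0$. Using $1+z\le\exp(z)$ and $0\le|f|\le1$, the decision maker's payoff satisfies
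\[
\E|f|\le\E\Big[|f|\big(1+(X-3s/2)\ln3\big)\Big]\le\E\,3^{X-3s/2}=\big(4/\sqrt{27}\big)^s<(0.77)^s\le2(0.77)^s\,\FB.\qedhere
\]
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Armstrong, M. and J. Vickers (2010). ``A Model of Delegated Project Choice.'' \emph{Econometrica} 78.
\item Azar, P., R. Kleinberg and S. M. Weinberg (2014). ``Prophet Inequalities with Limited Information.'' \emph{Proceedings of SODA}.
\item Bartling, B. and N. Netzer (2016). ``An Externality-Robust Auction: Theory and Experimental Evidence.'' \emph{Games and Economic Behavior} 97.
\item Bechtel, C. and S. Dughmi (2025). ``Efficient Multi-Agent Delegated Search.'' \emph{Proceedings of AAMAS}.
\item Bergemann, D. and S. Morris (2005). ``Robust Mechanism Design.'' \emph{Econometrica} 73.
\item Bierbrauer, F. and N. Netzer (2016). ``Mechanism Design and Intentions.'' \emph{Journal of Economic Theory} 163.
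\item Border, K. (1991). ``Implementation of Reduced Form Auctions: A Geometric Approach.'' \emph{Econometrica} 59.
\item Chekuri, C., J. Vondr\'ak and R. Zenklusen (2014). ``Submodular Function Maximization via the Multilinear Relaxation and Contention Resolution Schemes.'' \emph{SIAM Journal on Computing} 43.
\item de Clippel, G. and K. Eliaz (2015). ``Strategic Disclosure of Feasible Options.'' \emph{Games and Economic Behavior} 91.
\item Fu, H., P. Lu, Z. G. Tang, A. Turkieltaub, H. Wu, J. Wu and Q. Zhang (2022). ``Oblivious Online Contention Resolution Schemes.'' \emph{Proceedings of SOSA}.
\item Gan, T. and Y. Li (2026). ``Screening for Choice Sets.'' arXiv:2601.15580.
\item Guo, Y. and E. Shmaya (2023). ``Regret-Minimizing Project Choice.'' \emph{Econometrica} 91.
\item Gupta, A., J. Hu, G. Kehne and R. Levin (2024). ``Pairwise-Independent Contention Resolution.'' arXiv:2406.15876.
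\item Hajiaghayi, M., K. Rezaei and S. Shin (2023). ``Delegating to Multiple Agents.'' \emph{Proceedings of EC}; arXiv:2305.03203.
\item Jehiel, P. and B. Moldovanu (2006). ``Allocative and Informational Externalities in Auctions and Related Mechanisms.'' In \emph{Advances in Economics and Econometrics}, Cambridge University Press.
\item Johnson, W. B. and G. Schechtman (1989). ``Sums of Independent Random Variables in Rearrangement Invariant Function Spaces.'' \emph{Annals of Probability} 17.
\item Kleinberg, J. and R. Kleinberg (2018). ``Delegated Search Approximates Efficient Search.'' \emph{Proceedings of EC}.
\item Myerson, R. (1981). ``Optimal Auction Design.'' \emph{Mathematics of Operations Research} 6.
\item Nocke, V. and M. Whinston (2013). ``Merger Policy with Merger Choice.'' \emph{American Economic Review} 103.
\item Paes Leme, R., J. Schneider and H. Zhang (2023). ``Nonbossy Mechanisms: Mechanism Design Robust to Secondary Goals.'' arXiv:2307.11967.
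\item Piermont, E. (2023). ``Iterated Revelation: How to Incentivize Experts to Reveal Novel Actions.'' arXiv preprint, first posted April 2023.
\item Stigler, G. (1950). ``Monopoly and Oligopoly by Merger.'' \emph{American Economic Review} 40.
\item Szarek, S. (1976). ``On the Best Constants in the Khinchin Inequality.'' \emph{Studia Mathematica} 58.
\end{list}

\end{document}
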